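\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,booktabs}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\qi{$\mathbb{Q}$I}
\newcommand\F{\mathbb F}
\newcommand\allones{\mathds{1}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSU{\mathrm{PSU}}
\newcommand\PSp{\mathrm{PSp}}
\newcommand\POm{\mathrm{P}\Omega}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{All but finitely many spreading groups are $\mathbb{Q}$I}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spreading permutation group; design-orthogonality; polar space; building}
\subjclass[2020]{20B15, 05E30, 51E24}

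\begin{document}

\begin{abstract}
Ara\'ujo, Cameron and Steinberg asked whether every spreading permutation group is a \qi-group, and Bamberg and Lansdown verified this up to degree $8191$. We prove it in all degrees, apart from nineteen explicitly listed actions with sporadic socle, which remain undecided. In particular, we classify the spreading groups whose socle is not sporadic. A counting bound reduces the problem to a few families of actions, and for these we construct witnesses in polar spaces, generalised polygons and exceptional buildings.
\end{abstract}

\maketitle

\section{Introduction}

If a group is $2$-transitive, then the translates of any nonempty proper subset span the whole permutation module. In a less symmetric action there may be a nonconstant weighting of the points that gives every translate the same weight, and the upper layers of the \emph{synchronisation hierarchy} \cite{ACS} record which weightings of this kind exist. A transitive group $G$ on a finite set $\Omega$ is \emph{nonspreading} if there are a nontrivial multiset $A$, of cardinality dividing $|\Omega|$, and a nontrivial set $B$ such that $\chi_A\cdot\chi_{B^g}$ does not depend on $g\in G$. Otherwise it is \emph{spreading}. Here a set or multiset is \emph{nontrivial} if its multiplicity vector $\chi$ is nonconstant and has at least two nonzero entries. For example, let $S_m$ act on the edges of a complete graph, with $m\ge4$. We can take $B$ to be a star, and obtain $A$ from the edge set by changing the multiplicities around a $4$-cycle to $2,0,2,0$.

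A transitive group is a \emph{\qi-group} if the vectors of sum zero in $\mathbb Q\Omega$ form an irreducible module. Such groups are spreading, and spreading groups are primitive. Ara\'ujo, Cameron and Steinberg asked whether some spreading group is not \qi\ \cite[Problem 12.2]{ACS}. A spreading group is affine, diagonal or almost simple, and the affine ones are \qi\ (see \cite{ACS}). Bamberg, Freedman and Giudici \cite{BFG} removed the diagonal case. Bamberg and Lansdown \cite{BL} expressed the problem through design-orthogonality, and showed by computation that every spreading group of degree at most $8191$ is \qi. Bamberg, Giudici, Lansdown and Royle \cite{BGLR} treated several families of subspace actions of classical groups. Among the actions on singular points they left open the unitary groups of odd dimension, with a conditional result in dimension $5$.

We show that a spreading group which is not \qi\ must have sporadic socle, and that there are at most nineteen possibilities for its socle and degree (Theorem \ref{main}). Thus the two properties agree for all groups with alternating or Lie type socle, and for all groups of degree at least $10^{20}$. We do not decide the nineteen remaining actions. The proof relies on the classification of the finite simple groups, on published lists of maximal subgroups and factorisations, and on \cite{BL} for small degrees. It needs no further machine computation.

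The starting point is that a spreading group can have no intransitive subgroup much larger than a point stabiliser (Section \ref{sec:count}). This leaves mainly the smallest actions of each simple group, for which Sections \ref{sec:polar}--\ref{sec:E} supply witnesses. Section \ref{sec:polar} overlaps with \cite{BGLR}, and also settles the unitary case left open there. Several of our witnesses come from splitting an orbit under a normal subgroup, an idea we take from the ``$AB$-Lemma'' of \cite{BGLR,BFG}.

\section{Trades and a counting bound}\label{sec:count}

Throughout, $G$ is transitive on $\Omega$, with point stabiliser $H$ and degree $n$. We write $\allones$ for the all-ones vector, $J$ for an all-ones matrix, and $[k]:=(q^k-1)/(q-1)$. Note that a transitive subgroup of a nonspreading group is nonspreading.

\begin{lemma}\label{witness}
Let $B$ be a nonempty proper subset of $\Omega$. Suppose that $f$ is a nonzero integer vector with all entries at least $-1$, and that $f\cdot\chi_{B^g}=0$ for all $g\in G$. Then $G$ is nonspreading.
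\end{lemma}

\begin{proof}
Summing over $g$ gives $f\cdot\allones=0$. So $\allones+f$ is a nonconstant multiset of cardinality $n$, and it gives each $B^g$ the weight $|B|$. It is not supported on one point, since every point is missed by some $B^g$. Finally, $|B|>1$ because $f\ne0$.
\end{proof}

If such an $f$ has entries in $\{0,\pm1\}$ then, borrowing a term from design theory, we call it a \emph{trade} for $B$. The next proof is the pigeonhole argument of Siegel's lemma, in the entropy form familiar from coin-weighing problems (cf.\ \cite{ER}).

\begin{lemma}\label{count}
Let $G$ be spreading, and let $B$ be a nonempty proper subset of $\Omega$ whose translates span a space of dimension at most $d$. Then $2n\le d\log_2(5|B|)$.
\end{lemma}

\begin{proof}
Choose translates $B_1,\dots,B_d$ that span this space. As there is no trade for $B$, a subset $S$ of $\Omega$ is determined by the numbers $|S\cap B_i|$. So if $S$ is chosen uniformly at random, the entropies of these $d$ variables sum to at least $n$ bits. Each has variance $|B|/4$, and an integer-valued variable of variance $\sigma^2$ has entropy at most $\frac12\log_2\bigl(2\pi e(\sigma^2+\frac1{12})\bigr)$ (see \cite{CT}). This is at most $\frac12\log_2(5|B|)$ when $|B|\ge2$. When $|B|=1$, the entropy is $1<\frac12\log_25$.
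\end{proof}

\begin{corollary}\label{bound}
Let $G$ be spreading, with $n\ge8192$. Suppose $G$ acts transitively on a set $\Delta$ of size $d$, and $H$ is intransitive on $\Delta$. Then
\begin{equation}\label{eq:bound}
2n\le d\log_2(3n).
\end{equation}
In particular, $d\ge1124$ and $n<d^{9/7}$.
\end{corollary}

\begin{proof}
Let $K$ be the stabiliser of an element of $\Delta$. Then $G\ne HK$, so $K$ has an orbit $B$ on $\Omega$ with $|B|\le n/2$. It has at most $d$ translates, and Lemma \ref{count} gives \eqref{eq:bound}. For $n\ge8192$, the quantity $2n/\log_2(3n)$ exceeds both $1123$ and $n^{7/9}$.
\end{proof}

We say that $\Delta$ \emph{eliminates} the action on $\Omega$ if $H$ is intransitive on $\Delta$ and \eqref{eq:bound} fails.

\section{Signed ovoids and the classical groups}\label{sec:polar}

We use the word ``singular'' for isotropic vectors and subspaces too. A \emph{signed ovoid} of a polar space is a nonzero $\{0,\pm1\}$-valued function on its points that sums to zero on every generator.

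\begin{lemma}\label{signed}
Every finite classical polar space of rank at least $2$ has a signed ovoid.
\end{lemma}

\begin{proof}
Let $W$ be a totally singular subspace. Given a signed ovoid of $W^\perp/W$, form its \emph{cone} by pulling it back to the points of $W^\perp$ outside $W$ and extending by zero. If $M$ is a generator, then $M\cap W^\perp$ projects onto a generator of $W^\perp/W$, and all points of the latter have equally many preimages in $M$. So the cone is a signed ovoid, and we need only treat rank $2$.

In $\mathsf Q^+(3,q)$, $\mathsf Q(4,q)$ and $\mathsf H(3,q^2)$, take the difference of two ovoids cut out by hyperplanes. In $\mathsf W(3,q)$, take $\chi_L-\chi_{L^\perp}$ for a hyperbolic line $L$.

The points of $\mathsf Q^-(5,q)$ are the lines of $\mathsf H(3,q^2)$. For $q$ odd, there is a set of these lines containing half of the lines on each point \cite{CP}, and we subtract its complement from it. For even $q>2$, the lines disjoint from a subquadrangle $\mathsf W(3,q)$ can be halved in the same sense \cite{PW}. For $q=2$, identify $\mathsf Q^-(5,2)$ with the lines and tritangent planes of a cubic surface, and take the difference of the two halves of a double-six.

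It remains to treat $\mathsf H(4,q^2)$. Write the Hermitian space as $V=V'\perp V''$, with summands of dimensions $3$ and $2$. Over $\F_q$, the quadratic form $v\mapsto(v,v)$ makes $V$, $V'$ and $V''$ into $\mathsf Q^-(9,q)$, $\mathsf Q^-(5,q)$ and $\mathsf Q^+(3,q)$. One regulus of $V''$ consists of $\F_{q^2}$-subspaces. Let $W$ lie in the other, so that $W\cap\lambda W=0$ for $\lambda\in\F_{q^2}\setminus\F_q$. Let $f_0$ be a signed ovoid of $\mathsf Q^-(5,q)$, and let $f_1$ be its cone with vertex $W$, which is supported on $V'+W$. For a point $\langle v\rangle$ of $\mathsf H(4,q^2)$, put
\[
f(\langle v\rangle):=\sum_{\lambda\in\F_{q^2}^*/\F_q^*}f_1(\lambda v).
\]
A line of $\mathsf H(4,q^2)$ is a generator of $\mathsf Q^-(9,q)$, so $f$ sums to zero on it. Now write $v=v'+v''$. If $v''=0$, then $f(\langle v\rangle)$ is the sum of $f_0$ on a line, which is zero. If $v''\ne0$, then at most one term has $\lambda v''\in W$, so $f(\langle v\rangle)\in\{0,\pm1\}$. For $0\ne v''\in W$ the value is $f_0(v')$, so $f\ne0$.
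\end{proof}

\begin{proposition}\label{polar}
Let $V$ carry a nondegenerate alternating, Hermitian or quadratic form of Witt index at least $2$. In the quadratic case, assume that $\dim V\ge5$ and that the polar form is nondegenerate. Let $\Omega$ be an orbit of the associated simple group on
\begin{enumerate}[(a)]
\item nonzero totally singular subspaces, other than the planes of $\mathsf Q^+(5,q)$;
\item nonsingular points; or
\item quadratic forms polarising to the given alternating form, where $q>2$ is even.
\end{enumerate}
Then every group of semisimilarities acting transitively on $\Omega$ is nonspreading.
\end{proposition}

\begin{proof}
(a) For points, a signed ovoid is a trade for a generator. For $k$-spaces with $k\ge2$, let $B$ consist of the members of $\Omega$ on a singular point. Choose a totally singular $(k-2)$-space $Z$, and a nondegenerate $4$-space $Y/Z$ of Witt index $2$ in $Z^\perp/Z$. The lines of the polar space $Y/Z$ carry a nonzero $\{0,\pm1\}$-function that sums to zero at every point. For $\mathsf Q^+(3,q)$ this is the difference of the reguli, and for $\mathsf W(3,q)$ and $\mathsf H(3,q^2)$ it is a signed ovoid of the dual quadrangle. Regard it as a function on $k$-spaces containing $Z$. Its total sum is zero, so it also sums to zero at each point of $Z$, and it is a trade for $B$.

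If $\Omega$ is one class of generators of a hyperbolic quadric, we modify this construction. Take $\dim Z=k-4$, and use the image under triality of a signed ovoid of $Z^\perp/Z=\mathsf Q^+(7,q)$.

(b), (c) In (b), write $\Omega=\{\langle x\rangle:\kappa(x)=c\}$, where $\kappa$ is the quadratic form, or $\kappa(x)=(x,x)$ in the Hermitian case. For a nonzero singular vector $v$, put
\[
B_v:=\{\langle x\rangle\in\Omega:(x,v)=0\},\qquad C_v:=\{\langle x\rangle:\kappa(x)=c,\ (x,v)=1\}.
\]
In (c), let $B_v$ and $C_v$ consist of the forms in $\Omega$ taking the values $0$ and $1$ at $v$, respectively. Suppose some nonzero scalar $\lambda$ has $\lambda^2\ne1$ (or $\lambda^{q+1}\ne1$ in the Hermitian case). Then $C_v$ and $C_{\lambda v}$ are nonempty and disjoint. For each singular point $\langle u\rangle$, Witt's theorem gives an isometry fixing $\langle u\rangle$ and taking $v$ to $\lambda v$. Hence $\chi_{C_v}-\chi_{C_{\lambda v}}$ is a trade for $B_u$.

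This leaves (b) for quadratic forms over $\F_2$ and $\F_3$, and for Hermitian forms over $\F_4$. We seek a nonzero $\{0,\pm1\}$-function with sum zero on $\Omega$ and on every $B_u$. If $w$ is singular, such a function for $w^\perp/\langle w\rangle$ pulls back to one for $V$. Indeed, if $u\notin w^\perp$ then $B_u$ contains exactly one preimage of each point, while if $u\in w^\perp$ it contains all or none of them, according to perpendicularity in the quotient. So it suffices to treat the following small spaces.
\begin{itemize}
\item In an anisotropic quadratic $2$-space or a Hermitian $2$-space, $\Omega$ has at least two points and none lies in any $B_u$. Take the difference of two points.
\item A hyperbolic $4$-space over $\F_2$ is $L\perp L^\perp$ with $L$ anisotropic. Each $B_u$ meets $L$ and $L^\perp$ in one point each, so take $\chi_L-\chi_{L^\perp}$.
\item In a hyperbolic $4$-space over $\F_3$ or a Hermitian $3$-space over $\F_4$, we may assume $c=1$. In any orthonormal basis, a nonzero singular vector has exactly one zero coordinate. Take the difference of two orthonormal frames.
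\item Let $\kappa=x_1^2+x_2^2+x_3^2$ over $\F_3$. If $c=1$, the three points of $\Omega$ lie in no $B_u$, and we take the difference of two of them. If $c=-1$, the six points and the four sets $B_u$ are the edges and stars of $K_4$, and we take the difference of two perfect matchings.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{psl2}
Let $G$ have socle $T=\PSL(2,q)$, with $q\ge11$, and let $H\cap T$ be dihedral of index $q(q-1)/2$ in $T$. Then $G$ is \qi\ or nonspreading.
\end{proposition}

\begin{proof}
Identify $\Omega$ with the anisotropic quadratic forms on a symplectic $2$-space if $q$ is even, and with the internal points of a conic if $q$ is odd. Define $C_v$ as above. The sets $C_{\lambda v}$, for $\lambda\in\F_q^*/\{\pm1\}$, partition $\Omega$. Suppose $\F_q^*/\{\pm1\}$ has a proper subgroup $M$ containing an element $\lambda\ne1$. For all singular $u$ and $v$, some isometry maps $v$ to $\lambda v$ and $u$ to $\lambda^{\pm1}u$. So $\chi_{C_v}-\chi_{C_{\lambda v}}$ is a trade for $\bigcup_{\mu\in M}C_{\mu u}$.

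Otherwise, either $q-1$ is a Mersenne prime and $G$ is \qi\ \cite{BGLPS}, or $q\equiv3\pmod4$. In the latter case identify $\Omega$ with the involutions of $T$. The centraliser $D$ in $\PGL(2,q)$ of $x\in\Omega$ has order $2(q+1)$ and is transitive on the projective line. So each Borel subgroup $P$ of $\PGL(2,q)$ is transitive on $\Omega$, and $P\cap D$ is generated by an involution $t\notin T$. If $U$ is the unipotent radical of $P$, then $U\langle t\rangle$ is normal in $P$ with orbits of size $q$, so $t$ fixes every $U$-orbit. Hence, if $B$ is a $U$-orbit, each translate of $B$ is fixed by an element of $D\setminus T$.

Choose $y\in\Omega$ with $\langle x,y\rangle$ dihedral of order $q+1$. Then $D_y$ is the centre of $\langle x,y\rangle$, which lies in $T$. So $y^D$ splits into two orbits of $D\cap T$, interchanged by every element of $D\setminus T$. Their difference is a trade for $B$.
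\end{proof}

\section{Generalised polygons and buildings of type $F_4$}\label{sec:polygons}

We first consider the hexagons of $G_2(q)$ and ${}^3D_4(q)$ whose points are the long root subgroups, and the octagon of ${}^2F_4(q)$. Their orders $(s,t)$ are $(q,q)$, $(q,q^3)$ and $(q,q^2)$; see \cite{VM} for background. Let $A$ be the collinearity matrix. Its nonprincipal eigenvalues are $-t-1$ and $s-1\pm\sqrt{st}$ for a hexagon, and $-t-1$, $s-1$ and $s-1\pm\sqrt{2st}$ for an octagon \cite[\S6.5]{BCN}.

Fix opposite points $x,y$ in an apartment. The unipotent radical $Q$ of the stabiliser of $x$ acts regularly on the points opposite $x$. It is a product $U_1\cdots U_5$ or $U_1\cdots U_7$ of root groups, of orders $s,t,s,\dots$. Along one half of the apartment, the elements following $y$ have stabilisers $U_1$, $U_1U_2$, $U_1U_2U_3,\dots$ in $Q$. Along the other half the numbering is reversed. For a line $L$ on $y$, let $z_L$ be the point of $L$ nearest to $x$.

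For a linear character $\psi$ of $Q$, put $f_\psi(y^g):=\psi(g)$ for $g\in Q$, and let $f_\psi$ vanish elsewhere. Let $m(\psi)$ be the number of lines $L$ on $y$ with $Q_L\le\ker\psi$, and put
\[
\theta(\psi):=\sum_{L\ni y}\ \sum_{1\ne r\in Q_L}\psi(r)=s\,m(\psi)-t-1.
\]
Summing over neighbours gives
\begin{equation}\label{eq:psi}
(Af_\psi)(y^g)=\theta(\psi)\psi(g),\qquad (Af_\psi)(z_L^g)=\psi(g)\sum_{r\in Q_{z_L}}\psi(r),
\end{equation}
and $Af_\psi$ vanishes at all other points.

\begin{proposition}\label{hexagon}
For $q\ge3$, the automorphism group of either hexagon is nonspreading on points.
\end{proposition}

\begin{proof}
The subgroups $\mathrm{SL}(3,q)<G_2(q)$ and $G_2(q)<{}^3D_4(q)$ give a subhexagon of order $(s,u)$, where $u=1$ or $u=q$ respectively. In both cases $t=su^2$. Let $B$ be its point set. A point of $B$ has $s(u+1)$ neighbours in $B$, and any other point has at most one, by convexity. It has exactly one, since
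\[
|B|(1+s(t-u))=(s+1)(1+su+s^2u^2)(1-su+s^2u^2)=n.
\]
So $\chi_B$ is a constant vector plus an eigenvector for $\theta_+:=su+s-1$.

The group $Q/U_3$ is elementary abelian. Call one of its characters \emph{generic} if it is nontrivial on every $Q_{z_L}$. Each $Q_{z_L}$ has image of order $st$, so the proportion of generic characters is at least $1-(t+1)/(st)$. Any two of the groups $Q_L$ are simultaneously conjugate to $U_1$ and $U_5$. Thus the nonidentity elements of the $Q_L$ have distinct images in $Q/U_3$, and by Parseval's identity the mean of $\theta(\psi)^2$ is $(t+1)(s-1)$. For $s=q\ge3$ and $u\in\{1,q\}$ we have
\[
\Bigl(1-\frac{t+1}{st}\Bigr)\theta_+^2>(t+1)(s-1).
\]
Hence some generic $\psi$ has $\theta(\psi)\ne\theta_+$. The nontrivial powers $\psi^j$ all have the same kernel $K$, so by \eqref{eq:psi} the $f_{\psi^j}$ are eigenvectors for $\theta(\psi)$. The difference of two $K$-orbits of points opposite $x$ lies in their span, and is therefore a trade for $B$.
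\end{proof}

\begin{proposition}\label{octagon}
For $q\ge8$, the automorphism group of the octagon is nonspreading on points.
\end{proposition}

\begin{proof}
Here $Q$ lies in the unipotent radical of the parabolic subgroup of $F_4(q)$ with Levi factor of type $B_2$. Factoring out the root groups whose roots involve $\alpha_4$ gives a homomorphism $\phi:Q\to\F_q^5$, with coordinates indexed by the roots $1000$, $1100$, $1110$, $1120$, $1220$. The groups $U_1,\dots,U_7$ correspond to the following classes of roots:
\begin{gather*}
\{1000,0001\},\quad\{1100,0011,1111,1122\},\quad\{1222,1121\},\quad\{1110,0122,1232,2342\},\\
\{1242,1221\},\quad\{1120,0111,1231,1342\},\quad\{1220,0121\}.
\end{gather*}
So $\phi$ kills $U_3$ and $U_5$, and maps $U_1,U_2,U_4,U_6,U_7$ onto the five coordinate axes. The subgroup $\mathrm{Sz}(q)$ fixing $x$ and $y$ acts linearly on $\F_q^5$, and in its usual $2$-transitive way on the lines through $y$.

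We first construct an eigenvector for $s-1$. Let $\psi$ be a nontrivial character of the coordinate $1110$. It has values $\pm1$, and is trivial on $U_i$ precisely when $i\ne4$. Let $L,L'$ be the lines on $y$ in the apartment. Put $h_L(z_L^g):=\psi(g)$ for $g\in Q$, extend by zero, and define $h_{L'}$ likewise. Then
\[
Ah_L=(s-1)h_L+f_\psi.
\]
Indeed, the only neighbour of $y$ in $z_L^Q$ is $z_L$. The neighbours of $z_L$ in $z_L^Q$ are the other $s-1$ points of its orbit under $U_1U_2U_3\le\ker\psi$. The next point of the apartment towards $x$ is adjacent to the orbit of $z_L$ under $U_1U_2U_3U_4$, on which $h_L$ sums to zero. The same equation holds for $L'$, and the two supports are disjoint. So $h_L-h_{L'}$ is a $\{0,\pm1\}$-eigenvector for $s-1$.

Next we find a set orthogonal to this eigenspace. Let $Z<\mathrm{Sz}(q)$ be cyclic of order $q+\sqrt{2q}+1$, a divisor of $q^2+1$. It is semiregular on the lines through $y$. Its nontrivial irreducible $\F_q$-modules have dimension $4$, so it fixes a hyperplane $\Pi$ of $\F_q^5$. Put $Y:=\phi^{-1}(\Pi)$, and let $\eta$ be a nontrivial character of $Q/Y$. Then $m(\eta)$ counts the lines $L$ for which the $1$-space $\phi(Q_L)$ lies in $\Pi$, so $|Z|$ divides $m(\eta)$. Therefore
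\[
\theta(\eta)=-t-1\qquad\text{or}\qquad\theta(\eta)\ge s-1+\sqrt{2st}.
\]
But $f_\eta$ is orthogonal to $\allones$ and has Rayleigh quotient $\theta(\eta)$, and the two numbers displayed are the least and greatest nonprincipal eigenvalues. So $f_\eta$ is an eigenvector for one of them.

Let $\Gamma_i$ be the set of points at distance $i$ from $x$, and let $F$ be any eigenvector for $s-1$. The three-term recurrence of the collinearity graph shows that the sums of $F$ on $\Gamma_0,\dots,\Gamma_4$ are $F(x)$ times
\[
1,\quad s-1,\quad -s(t+1),\quad -st(s-1),\quad s^2t.
\]
Now $s\chi_{y^Y}=\chi_{\Gamma_4}+\sum_{\eta\ne1}f_\eta$, so the sum of $F$ on $y^Y$ is $stF(x)$. Thus $F$ sums to zero on $B:=\Gamma_0\cup\Gamma_1\cup\Gamma_2\cup y^Y$, and $h_L-h_{L'}$ is a trade for $B$.
\end{proof}

\begin{proposition}\label{f4}
Let $G$ have socle $F_4(q)$ or ${}^2E_6(q)$, and let $\Omega$ be the set of vertices of its building belonging to an end node of the diagram. Then $G$ is nonspreading.
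\end{proposition}

\begin{proof}
Number the nodes so that $\Omega$ has type $1$. Only the Coxeter group matters, so we may realise it on a root system $F_4$ with $\alpha_1,\alpha_2$ long. The vertices of types $1$ and $4$ in an apartment then correspond to the long and the short roots. For a vertex $z$ of type $4$, let $B_z$ be the set of members of $\Omega$ incident with $z$.

Let $P$ be the standard parabolic subgroup of the socle with Weyl group $\langle s_1,s_2\rangle$. It acts on a residue $\Pi$, which is a projective plane. Every vertex is $P$-conjugate to a vertex $z$ of the standard apartment, and $P_z$ induces on $\Pi$ a parabolic subgroup whose Weyl group is the stabiliser of $z$ in $\langle s_1,s_2\rangle$ (see \cite[\S2.8]{Carter}). For the long root $\alpha_1+\alpha_2$ this stabiliser is trivial. So some $P$-orbit in $\Omega$ admits a $P$-equivariant map $\pi$ onto the flags of $\Pi$. On the other hand, a short root pairs with the coroots of $\alpha_1$, $\alpha_2$ and $\alpha_1+\alpha_2$ in values from $\{0,\pm1\}$, so it is orthogonal to one of them. Hence, for every $z$ of type $4$, the group $P_z$ induces at least the stabiliser of a point or a line of $\Pi$.

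Let $\varepsilon$ take the values $\pm1$ alternately on the six flags of a triangle of $\Pi$, and vanish on the other flags. It lies in the Steinberg module, in which such a stabiliser fixes no nonzero vector. So $\varepsilon$ is orthogonal to the $P_z$-invariant function $c\mapsto|B_z\cap\pi^{-1}(c)|$. In other words $\varepsilon\circ\pi$, extended by zero, is a trade for $B_z$.
\end{proof}

\section{Design-orthogonality in buildings of type $E$}\label{sec:E}

Let $r\in\{6,7,8\}$, and number the diagram $E_r$ so that $1,3,4,\dots,r$ is a path and $2$ is joined to $4$. Let $\Omega_r$ be the set of vertices of the building of $E_r(q)$ whose type is opposite to $r$; this type is $1$, $7$ or $8$ respectively. The permutation module $\mathbb R\Omega_r$ has exactly one irreducible submodule $V_r$ corresponding to the reflection representation of the Hecke algebra. It is defined over $\mathbb Q$, and is invariant under all type-preserving automorphisms. Its dimension is $\sum q^e$, summed over the exponents $e$ of the Weyl group (see \cite{CIK} and \cite[\S13.9]{Carter}). So $\dim V_r$ is less than $2q^{11}$, $2q^{17}$ or $2q^{29}$ respectively. We will find a multiset in $\langle\allones\rangle\oplus V_r$ and a set orthogonal to $V_r$. Put
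\[
D_6:=(q^2+q+1)(q^4-q^2+1),\quad D_7:=D_6+q^4(q^3-q-1),\quad D_8:=D_7+q^5(q^3-q-1).
\]

For $w$ in the Weyl group, let $A_w$ be the adjacency matrix of Weyl distance $w$ on chambers. Let $C_w:=\sum_{v\le w}P_{v,w}(q)A_v$, where the $P_{v,w}$ are the Kazhdan--Lusztig polynomials. These have non-negative integer coefficients, and $P_{w,w}=1$ \cite{KL79,KL80}. Let $w_i:=s_i\cdots s_rw_0$, where the product follows the path from $i$ to $r$ and $w_0$ is the longest element. The entries of $C_{w_i}$ depend only on the vertex of type $i$ in the row chamber and the vertex of $\Omega_r$ in the column chamber. So we may regard $C_{w_i}$ as a matrix $M_i$ with rows indexed by chambers and columns indexed by $\Omega_r$.

The elements $s_i\cdots s_r$ form a left cell whose $W$-graph is the Dynkin diagram \cite[\S3]{Lusztig}, and only the identity lies strictly above this cell. Multiplication by $w_0$ reverses the left preorder and preserves the edges of the $W$-graph \cite[\S3]{KL79}. Write $i^-$ for the neighbour of $i$ nearer to $r$, and put $M_{r^-}:=J$. The multiplication rule of \cite{KL79} now reads
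\begin{equation}\label{eq:KL}
(A_{s_i}+I)M_i=M_{i^-}+q\sum_{j:\,j^-=i}M_j,\qquad A_{s_j}M_i=qM_i\quad(j\ne i).
\end{equation}
Let $\mu_i$ be the mean of a row of $M_i$. Then $(q+1)\mu_i=\mu_{i^-}+q\sum_{j^-=i}\mu_j$, with $\mu_{r^-}=1$. Solving from the leaves inwards shows that $D_r\mu_1,\dots,D_r\mu_r$ are the first $r$ terms of
\[
[2],\quad[3],\quad[2]^2,\quad[2][3],\quad[5],\quad[2](q^4+1),\quad D_6,\quad D_7.
\]
The matrices $M_i-\mu_iJ$ satisfy \eqref{eq:KL} with $J$ replaced by zero, and these relations define the reflection representation of the Hecke algebra. Hence the rows of $M_i-\mu_iJ$ lie in $V_r$.

\begin{lemma}\label{Emulti}
The module $V_r$ contains a nonzero integer vector with all entries at least $-1$.
\end{lemma}

\begin{proof}
The numbers $[2]$ and $[3]$ are coprime, and $D_r\ge([2]-1)([3]-1)$. So $D_r=a[2]+b[3]$ for some non-negative integers $a,b$, that is, $a\mu_1+b\mu_2=1$. Take a row of $aM_1+bM_2-J$. It is nonzero, since it equals $-1$ at a vertex of an opposite chamber.
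\end{proof}

\begin{lemma}\label{Eset}
There is a proper subset $B_r$ of $\Omega_r$ with $\chi_{B_r}$ orthogonal to $V_r$ and $|B_r|=q^{c_r}(q^2-q+1)D_r$, where $(c_6,c_7,c_8)=(8,18,47)$.
\end{lemma}

\begin{proof}
For $r=6$ we use a known set, with the following facts from \cite[\S4.9]{BvM}. The collinearity graph on $\Omega_6$ is strongly regular of valency $k=q(q^3+1)[8]$, and $V_6$ is the eigenspace for the eigenvalue $q^4[5]-1$. The subgroup $F_4(q)$ has two orbits: a geometric hyperplane of size $[8](q^8+q^4+1)$, and its complement $B_6$, of size $q^8(q^8+q^4+1)$. A point of $B_6$ has $k/q$ neighbours in the hyperplane. So this equitable partition has nonprincipal eigenvalue $k-\frac kq\cdot\frac{[9]}{[8]}=-q^3-1$, and $B_6$ is as required.

Now let $r\in\{7,8\}$ and $x\in\Omega_r$. Let $P$ be the stabiliser of $x$ in $E_r(q)$, with unipotent radical $Q$. Then $Q$ has order $q^{27}$ or $q^{57}$, and is regular on the set $\Gamma$ of points opposite $x$. Let $\Gamma'$ be the $P$-orbit of points that are not opposite $x$ but are collinear with a point of $\Gamma$. The $Q$-orbits on $\Gamma'$ have size $q^{10}$ or $q^{29}$, and the Levi factor $E_{r-1}(q)$ permutes them as it does $\Omega_{r-1}$. Let $X\subset\Gamma'$ be the union of the orbits corresponding to $B_{r-1}$. Since $\mu_r=D_{r-1}/D_r$ and $(q^2-q+1)(q^3-q-1)=q^5-q^4-1$, in both cases we have
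\begin{equation}\label{eq:size}
|X|\,\frac{1-\mu_r}{\mu_r}=(q^5-q^4-1)\frac{|Q|}{q^5}.
\end{equation}

We claim that $Q$ has a normal subgroup $Q_0$ of index $q^5$ with the same fixed vectors in $V_r$ as $Q$. The group $Q/Q'$ is elementary abelian of order $q^{27}$ or $q^{56}$. Let $\mathcal X$ be the set of its characters that occur in $\mathbb C\otimes V_r$. Then $q^5|\mathcal X|<|Q/Q'|$, and $\mathcal X$ is closed under powers because $V_r$ is rational. Suppose $\Lambda$ is a group of characters with $\Lambda\cap\mathcal X=1$ and $|\Lambda|<q^5$. There is a character $\psi\notin\Lambda\mathcal X$, and then $\langle\Lambda,\psi\rangle\cap\mathcal X=1$. Repeating this step, we reach $|\Lambda|=q^5$, and we take $Q_0$ to be the common kernel of $\Lambda$.

Let $Y$ be the union of $q^5-q^4-1$ of the $Q_0$-orbits on $\Gamma$, and put $B_r:=X\cup Y$. By \eqref{eq:size}, this set has the stated size, and it omits $x$. We must show that every $F\in V_r$ sums to zero on it. By averaging, we may assume that $F$ is fixed by $Q_0$, and hence by $Q$. In the principal series, passing to $Q$-fixed vectors corresponds to restriction in the Weyl group \cite[(70.24)]{CR}. So $F=F_0+F_1$, where $F_0$ is fixed by $P$, and $F_1$ lies in a $Q$-fixed submodule for the Levi factor isomorphic to $V_{r-1}$. By Schur's lemma, $F_1$ vanishes on $\Gamma$ and induces a vector of $V_{r-1}$ on the $Q$-orbits in $\Gamma'$. Thus $F_1$ sums to zero on $X$ and on $Y$.

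Finally, the $P$-fixed vectors of $V_r$ are the multiples of the row of $M_r-\mu_rJ$ belonging to $x$. This row equals $-\mu_r$ on $\Gamma$. It equals $1-\mu_r$ on $\Gamma'$, which is the orbit corresponding to $w_r$. So $F_0$ sums to zero on $B_r$, by \eqref{eq:size}.
\end{proof}

\begin{proposition}\label{E}
A group with socle $E_r(q)$ acting on $\Omega_r$ is nonspreading. So is a group with socle $F_4(q)$ whose point stabiliser has type $B_4(q)$.
\end{proposition}

\begin{proof}
The first statement follows from Lemmas \ref{witness}, \ref{Emulti} and \ref{Eset}.

In the second, $G$ acts on the building of $E_6(q)$ preserving types, and $\Omega$ is the set $B_6$. The complementary hyperplane is the point set of the geometry $F_{4,4}(q)$. A symplecton $N$ of this geometry is a singular projective $5$-space of $\Omega_6$, that is, a vertex of type $2$. The stabiliser of $N$ in $E_6(q)$ has three orbits on $\Omega_6$. They are totally ordered by the Bruhat order, and the least is $N$. The row of $M_2$ belonging to $N$ vanishes on the greatest orbit, and equals $1$ on the greatest orbit in its support. So its restriction to $\Omega$ is the characteristic vector of a set $B$. By Lemma \ref{Eset}, $|B|=\mu_2n$, so $B$ is nonempty and proper. Its translates span a space of dimension at most $1+\dim V_6\le2q^{11}$, while $q^{16}<n<2q^{16}$. If $G$ were spreading, Lemma \ref{count} would give $q^5<\log_2(10q^{16})$, which is false for all $q\ge2$.
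\end{proof}

\section{Spreading groups and \qi-groups}

\begin{theorem}\label{main}
Let $G$ be a finite transitive permutation group. Unless $G$ is almost simple with socle and degree as in Table \ref{tab:left}, $G$ is spreading if and only if it is \qi.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ll@{\qquad}ll}
\toprule
Socle&Degree&Socle&Degree\\
\midrule
$\mathrm J_3$&$14688$, $17442$, $20520$, $23256$, $25840$&$\mathrm{HN}$&$1140000$, $1539000$\\
$\mathrm{He}$&$8330$&$\mathrm{Ly}$&$8835156$, $9606125$\\
$\mathrm{O'N}$&$122760$&$\mathrm{Th}$&$143127000$, $283599225$\\
$\mathrm{Fi}_{23}$&$137632$&$\mathrm J_4$&$173067389$\\
$\mathrm{Fi}_{24}'$&$306936$&$\mathbb B$&$13571955000$\\
$\mathrm{Co}_1$&$1545600$&$\mathbb M$&$97239461142009186000$\\
\bottomrule
\end{tabular}
\medskip
\caption{The nineteen undecided actions.}\label{tab:left}
\end{table}

\begin{proof}
Suppose that $G$ is spreading but not \qi. By \cite{ACS,BFG}, it is primitive and almost simple, with socle $T$ say. By \cite{BL}, $n\ge8192$, so no set $\Delta$ eliminates the action. Also $G$ is not $2$-transitive. Nor is $\Omega$ the set of flags of a thick generalised polygon on which $G$ acts by collineations and dualities, since alternating signs around an apartment give a trade for the set of flags on a point.

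\medskip\noindent\emph{Alternating groups.} Let $T=A_m$, so that $m\ge8$. If $H$ is intransitive on the $m$ letters, then $n\ge\binom m2$ and the letters eliminate the action. If $H$ is imprimitive, with $b$ blocks of size $a$, then
\[
n=\prod_{i=2}^b\binom{ia-1}{a-1}\ge2^{(a-1)(b-1)}\ge2^{m/2-1}.
\]
Here the $2$-subsets eliminate the action, since $\binom m2\ge1124$ forces $m\ge48$.

If $H$ is primitive, then $n\ge\frac12\lfloor(m+1)/2\rfloor!$ by Bochert's theorem. This exceeds $\binom m4^{9/7}$ for $m\ge15$, and $\binom m4<1124$ for smaller $m$. So $H$ is $4$-homogeneous, and $m\in\{9,11,12,23,24,33\}$ (see \cite{DM}). In the first three cases $n\le2520$. In the other three, the $6$-subsets eliminate the action.

\medskip\noindent\emph{Classical groups.} We discard the actions in Propositions \ref{polar} and \ref{psl2}, together with those equivalent to them under graph automorphisms or under the isomorphisms
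\[
\PSp(4,q)\cong\POm(5,q),\qquad\PSU(4,q)\cong\POm^-(6,q),\qquad\PSL(4,q)\cong\POm^+(6,q).
\]
We also discard the actions of $\POm(7,q)$ and $\PSp(6,q)$ on the cosets of $G_2(q)$. These are actions on nonsingular points of the spin module, so Proposition \ref{polar}(b) covers them. From now on we regard $\PSL(4,q)$ as an orthogonal group.

Suppose first that $G$ does not involve a triality. If $T=\POm^+(8,q)$, choose among the $G$-invariant natural modules one on which $H$ is reducible, if possible. Let $\Delta$ be the $G$-class of the stabiliser in $T$ of a singular point (of any point, in the linear case), and let $d=|\Delta|$.

Assume that $H$ is intransitive on $\Delta$, so that $d\ge1124$. The possibilities for $H$ are listed in \cite{BHR} in dimension $m\le12$. In larger dimension, $H$ is a geometric subgroup listed in \cite{KlL}, or has socle $A_{m+1}$ or $A_{m+2}$, or has order less than $|\F|^{3m}$, where $\F$ is the field of the natural module \cite{Liebeck}. Comparing orders gives the bounds in Table \ref{tab:classical} for the actions not discarded. In every row $n/d\ge d^{2/7}$, contrary to Corollary \ref{bound}.

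\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
$T$&$d$ is at most&$n/d$ is at least\\
\midrule
$\PSL(2,q)$&$q+1$&$q^{1/2}/2$\\
$\PSL(3,q)$&$2[3]$&$(q+1)/2$\\
$\PSL(m,q)$, $m\ge5$&$2[m]$&$[m-1]/(2q+2)$\\
$\PSU(3,q)$&$q^3+1$&$q^2/(q+1)$\\
$\PSU(m,q)$, $m\ge4$&$2q^{2m-3}$&$q^{m-2}$\\
$\PSp(m,q)$, $m\ge4$&$2[m]$&$q^{m/2}/3$\\
$\POm^\epsilon(m,q)$, $m\ge7$ or $(m,\epsilon)=(6,+)$&$3q^{m-2}$&$q^{m-4}/2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Bounds for the remaining actions with $H$ intransitive on $\Delta$ and $d\ge1124$.}\label{tab:classical}
\end{table}

So $H$ is transitive on $\Delta$. Its subgroup of collineations, which has index at most $2$, then lies in one factor of a maximal factorisation whose other factor is a point stabiliser. These factorisations are listed in \cite[Tables 1--4]{LPS} (see also \cite{GGP}). The group $G$ cannot contain a duality of $\mathsf W(3,q)$, because the factor in question preserves a spread. After omitting the discarded actions and those with $n<8192$, the following cases are left. In each we name a set whose $G$-class eliminates the action.
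\begin{enumerate}[(i)]
\item $T=\PSL(3,q)$ and $H$ normalises a Singer subgroup. Here $n=q^3(q^2-1)(q-1)/3$. Use the $q^2[3]$ antiflags, noting that $q^2$ does not divide $|H|$.
\item $T=\PSL(m,q)$ with $m\ge5$, and the collineations in $H$ preserve a symplectic form or an extension field structure. Use the lines, except for $\PSL(5,2)$, where we use the point--line flags. The closest case is $\PSp(6,2)<\PSL(6,2)$, with $n=13888$ and $d\le1302$.
\item $T=\PSp(m,q)$ with $m\ge6$, and either $H$ preserves an extension field structure, or $T=\PSp(6,3)$ and $H\cap T=\PSL(2,13)$. Use the generators. The closest case is $T=\PSp(8,2)$, with $n=24192$ and $d=2295$.
\item $T=\POm^\epsilon(2k,q)$ with $k\ge5$, and $H$ has type $\mathrm{GU}(k,q)$. Use the totally singular lines. The closest case is $T=\POm^-(10,2)$, with $n=609280$ and $d=19635$. (Our choice of module excludes $k=4$.)
\item $T$ is $\PSU(3,8)$, $\PSU(9,2)$, $\POm^-(10,2)$ or $\POm^+(8,3)$, and $H\cap T$ lies in $19{:}3$, $\mathrm J_3$, $A_{12}$ or $\POm^+(8,2)$ respectively. Use a class of nonsingular points. For $\POm^+(8,3)$, choose the module and class containing the $120$ root pairs of an $(H\cap T)$-invariant $E_8$ lattice reduced modulo $3$. The only close case is $H\cap T=\POm^+(8,2)$, with $n=28431$. Here $G/T$ lies in a subgroup $S_3$ of $\mathrm{Out}(T)=S_4$, so $G$ fuses at most three of the six classes of subgroups $\POm(7,3)$ \cite{Atlas}. Thus $d\le3240$ and \eqref{eq:bound} fails.
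\end{enumerate}

Now suppose that $G$ involves a triality. By \cite{LPS}, $H$ is intransitive on the $(q^2+1)^2(q^3+1)[3]$ totally singular lines. By Corollary \ref{bound} and the list in \cite{Kleidman}, either $H\cap T$ is parabolic, or $q=2$ and $n=11200$, or $q=3$ and $H\cap T=\POm^+(8,2)$. The argument in (v) covers the last case. The other two are eliminated by the set of all singular points and generators, which has size $3(q^3+1)[4]$.

\medskip\noindent\emph{Exceptional groups.} We leave the Tits group until the next case. Let $\Delta$ be the $G$-class of a largest parabolic subgroup of $T$. No factorisation of an exceptional group has a parabolic factor \cite{HLS}, so $H$ is intransitive on $\Delta$. Corollary \ref{bound} then forces $|H|^3\ge|G|$, and the maximal subgroups with this property are listed in \cite[Theorem 1.6]{ABD}. Substituting their indices into \eqref{eq:bound} leaves only the following, up to automorphisms of $T$.
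\begin{enumerate}[(i)]
\item $T=G_2(q)$ with $q\ge4$, and $H$ is parabolic or of type $\mathrm{SL}(3,q)$ or $\mathrm{SU}(3,q)$. The action on flags was excluded above, and Proposition \ref{hexagon} covers the action on long root subgroups. The others fall under Proposition \ref{polar}, through the embedding of $T$ in $\POm(7,q)$ or $\PSp(6,q)$.
\item $T={}^3D_4(q)$ with $q\ge3$, or $T={}^2F_4(q)$ with $q\ge8$, acting on the points or lines of its polygon. For points, use Propositions \ref{hexagon} and \ref{octagon}. For lines, let $B$ be the set of lines on a point. Lemma \ref{count} gives $2(t+1)/(s+1)\le\log_2(5t+5)$, which is false.
\item $T=F_4(q)$ or ${}^2E_6(q)$, and $H$ is the parabolic subgroup of an end node. Use Proposition \ref{f4}.
\item $T=E_r(q)$ acting on $\Omega_r$, or $T=F_4(q)$ with $H$ of type $B_4(q)$. Use Proposition \ref{E}.
\item $T={}^2E_6(2)$ and $H\cap T=F_4(2)$.
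\end{enumerate}
In (v) we argue as in \cite{BFG}. Let $U$ be a Sylow $2$-subgroup of $T$ containing one of $H\cap T$. The Borel subgroup $P=N_T(U)$ has $|P:U|=3$. The Sylow $2$-subgroups of $F_4(2)$ are self-normalising, so $P\cap H\le U$. Hence the $P$-orbit $B$ of the point fixed by $H$ splits into three $U$-orbits, each of size $2^{12}$. For every Borel subgroup $P'$ we have $P=U(P\cap P')$, so these three orbits meet each $P'$-orbit equally. The difference of two of them is a trade for $B$.

\medskip\noindent\emph{Sporadic groups and the Tits group.} We take the maximal subgroups and permutation characters from \cite{Atlas,Wilson}, and the factorisations from \cite[Table 6]{LPS}. Let $\Delta$ be a smallest $G$-class of maximal subgroups of $T$ on which $H$ is intransitive. Then \eqref{eq:bound} leaves the actions in Table \ref{tab:left} and eight others, which we now exclude.

Four of them contradict Lemma \ref{count} when $B$ is a short orbit of $N_G(K)$, as follows.
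\begin{center}
\begin{tabular}{lllll}
\toprule
$T$&$n$&$K$&$d$ is at most&$|B|$ is at most\\
\midrule
$\mathrm J_3$&$26163$&$\PSL(2,16){:}2$&$6156$&$68$\\
$\mathrm{Th}$&$976841775$&${}^3D_4(2){:}3$&$143127000$&$819$\\
$\mathrm J_3$&$43605$&$\PSL(2,16){:}2$&$6156$&$255$\\
$\mathrm{O'N}$&$2624832$&$\PSL(3,7){:}2$&$245520$&$197568$\\
\bottomrule
\end{tabular}
\end{center}
In the first two rows, $\Omega$ is the set of involutions of $T$, and $B$ is a class of involutions of $K$. In the last two, $B$ is the orbit of a point fixed by a Sylow $2$-subgroup or a Sylow $19$-subgroup of $N_G(K)$ respectively.

For $\mathrm{Fi}_{22}$ of degree $14080$, the permutation character is $1+429+13650$, and that of degree $3510$ is $1+429+3080$. So the subgroup of index $3510$ is intransitive, and the translates of one of its orbits span at most $430$ dimensions. This contradicts Lemma \ref{count}.

For $\mathrm{Fi}_{23}$ of degree $31671$, the permutation character is $1+782+30888$, and that of degree $137632$ is $1+30888+106743$. So the subgroup of index $137632$ has two orbits, both orthogonal to the constituent of dimension $782$. This constituent contains the vector with values $80,8,-1$ on the suborbits of lengths $1,3510,28160$, and Lemma \ref{witness} applies.

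For $\mathrm{Co}_1$ of degree $98280$, the points are the pairs $\pm x$ of vectors of norm $4$ in the Leech lattice. Apply Lemma \ref{witness} with $B$ a set of $24$ mutually orthogonal pairs and $f(x)=(x,v)^2-1$, where $v$ is a lattice vector of norm $6$.

For $\mathrm{Suz}$ of degree $32760$, the points are the same vectors modulo $\langle-\zeta\rangle$, where $\zeta$ is a fixed-point-free isometry of order $3$. Take a lattice vector $v$ of norm $4$ and put $f(x)=\frac12\sum_{j=0}^2(\zeta^jx,v)^2-1$. This is an integer, since the three inner products sum to zero. Let $B$ be an orbit of $3^5{:}\mathrm M_{11}$; it is proper because $13$ divides $n$. The preimage of this subgroup is irreducible on $\mathbb C^{12}$. So by Schur's lemma, the mean of $f$ on any translate of $B$ is $\frac32\cdot\frac{4\cdot4}{24}-1=0$, and Lemma \ref{witness} applies once more.
\end{proof}

The \qi-groups are $3/2$-transitive, and the almost simple ones were determined in \cite{BGLPS}. This gives the following consequence. Its first part answers, with finitely many possible exceptions, the question in \cite{BL} of whether spreading groups are $3/2$-transitive.

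\begin{corollary}
Every spreading group of degree at least $10^{20}$ is \qi, and hence $3/2$-transitive. An almost simple permutation group whose socle is not sporadic is spreading if and only if it is $2$-transitive, or it has socle $\PSL(2,q)$ and acts primitively with degree $q(q-1)/2$, where $q-1$ is a Mersenne prime.
\end{corollary}

In each action of Table \ref{tab:left}, the point stabiliser is among the largest subgroups, so Corollary \ref{bound} gives no information. A complete answer to \cite[Problem 12.2]{ACS} now depends on the following finite question.

\begin{problem}
Is any of the actions in Table \ref{tab:left} spreading?
\end{problem}

\end{document}
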